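\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\large\scshape}{\thesection.}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\title{\textsc{Smallest Simple Extensions of\\ Permutations and Posets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brignall, Ru\v{s}kuc and Vatter showed that every permutation or poset on $n$ points can be made simple by adding at most $\lceil (n+1)/2\rceil$ points. We determine the exact number required for every finite permutation and every finite poset. A non-simple permutation with $m$ minimal intervals needs $\lceil (m+c)/2\rceil$ points, where $c\in\{0,1,2\}$ is an explicit boundary term. For $d$ linear orders in place of two, the answer is $\lceil (m+c)/d\rceil$. For posets the answer is a min--max formula over cyclic sequences of chains in an associated weighted poset. In both cases a smallest simple extension can be found in polynomial time.
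\end{abstract}

\section{Introduction}

Simple structures are the pieces from which graphs, tournaments, permutations and posets are assembled in the substitution (or modular) decomposition. A structure that is not simple can still be embedded in one that is. For a structure $\A$ in a given class, write $p(\A)$ for the least number of points that must be added to $\A$ to obtain a simple structure in the same class. In this paper we compute $p$ for every finite permutation and every finite poset.

Tournaments satisfy $p\le 2$ by a theorem of Erd\H{o}s, Fried, Hajnal and Milner~\cite{EFHM}, and the exact value was found by Moon~\cite{Moon} and by Erd\H{o}s, Hajnal and Milner~\cite{EHM}. Brignall, Ru\v{s}kuc and Vatter~\cite{BRV} determined the largest value of $p$ on $n$-point structures in several classes. For permutations and for posets it is $\lceil (n+1)/2\rceil$. Boussa\"{\i}ri and Ille~\cite{BI} then found $p$ exactly for every graph, and Boussa\"{\i}ri, Ille and Woodrow~\cite{BIW} did the same for 2-structures. The extensions in~\cite{BIW} need not be transitive, so that theory does not cover permutations or posets. A chain, for instance, needs at most two new points as a tournament but linearly many as a poset.

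For these two classes the bound of~\cite{BRV} appears to have remained the best general result. Brignall's survey~\cite[Section~2.4]{Survey} records that it was not known when a permutation needs fewer points. The last section of~\cite{BRV} suggests that the number for a permutation can be obtained from its decomposition tree, without giving a formula, and notes that posets are more complicated because chains and antichains behave differently.

Theorem~\ref{thm-perm} settles the problem for permutations, and Theorem~\ref{thm-poset} settles it for posets. Two ideas in the proofs come from other subjects. We pair off obstructions that lie opposite one another in a linear arrangement, as is done in edge-connectivity augmentation; see Eswaran and Tarjan~\cite{ET} and Naor, Gusfield and Martel~\cite{NGM}. The schedules and circuits that we use for posets are weighted variants of the labellings and forcing cycles in the theory of weak discrepancy, due to Trenk~\cite{Trenk} and Gimbel and Trenk~\cite{GT}.

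The rest of this section sets up the definitions and lemmas common to both cases. Permutations are treated in Section~\ref{sec-perm} and posets in Section~\ref{sec-poset}. Section~\ref{sec-conclusion} discusses algorithms and random permutations.

All structures are finite and have only binary relations. Let $\A$ have ground set $V$. A point $x\notin I$ \emph{splits} a set $I$ if it is not related in the same way to all points of $I$. An \emph{interval} is a set that no point splits. It is \emph{proper} if $2\le |I|<|V|$, and $\A$ is \emph{simple} if it has no proper interval. We use the following standard facts freely; see~\cite{EHR}.

\begin{proposition}
Let $I$ and $J$ be nonempty intervals of $\A$.
\begin{enumerate}
\item[\textup{(a)}] If $I$ and $J$ meet, then $I\cap J$ and $I\cup J$ are intervals, and so is $I\setminus J$ provided that $J\not\subseteq I$.
\item[\textup{(b)}] If $I$ and $J$ are disjoint, then all pairs in $I\times J$ are related in the same way.
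\item[\textup{(c)}] Every interval of the substructure on $I$ is an interval of $\A$, and $I$ meets every substructure of $\A$ in an interval of that substructure.
\end{enumerate}
\end{proposition}

Suppose that $\A$ is not simple, so $|V|\ge3$. A \emph{minimal interval} is a proper interval that contains no other. A \emph{corner} is a point $v$ for which $V\setminus\{v\}$ is an interval. We call $\A$ \emph{concentrated} if there is a proper interval $K$, with $|V\setminus K|\ge 2$, that contains every proper interval. A concentrated structure has no corners. For permutations and posets, being concentrated means that the simple quotient has at least four points and that exactly one of its blocks is not a singleton.

\begin{lemma}\label{lem-overlap}
If a minimal interval $M$ meets a proper interval $I$ and $M\not\subseteq I$, then $M=\{u,v\}$ with $u\in I$ and $v\notin I$.
\end{lemma}

\begin{proof}
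By minimality the interval $M\cap I$ is a singleton. Hence $I\not\subseteq M$, so $M\setminus I$ is an interval, and it too is a singleton.
\end{proof}

\begin{lemma}\label{lem-far}
Let $I$ be a proper interval of $\A$. Then some minimal interval is disjoint from $I$, or some corner lies outside $I$, or $\A$ is concentrated.
\end{lemma}

\begin{proof}
Suppose that the first two alternatives fail, and let $K\supseteq I$ be a maximal proper interval. As $I$ contains every corner, $|V\setminus K|\ge2$. Suppose that $J\not\subseteq K$ is a proper interval. It contains a minimal interval, so it meets $K$. By maximality, $J\cup K=V$ and $K\not\subseteq J$. Then $V\setminus K=J\setminus K$ is a proper interval, and it contains a minimal interval disjoint from $I$, a contradiction. So $\A$ is concentrated.
\end{proof}

In an extension of $\A$, we say that a new point $x$ \emph{breaks} a proper interval $I$ of $\A$ if $x$ splits $I$ and some point of $V\setminus I$ splits $I\cup\{x\}$. In that case no interval of the extension meets $V$ in exactly $I$. The next lemma shows that our constructions need only break intervals.

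\begin{lemma}\label{lem-break}
Let $\B$ be an extension of $\A$ in which every proper interval of $\A$ is broken. Then some substructure of $\B$ containing $\A$ is simple.
\end{lemma}

\begin{proof}
Call a substructure $W$ with $\A\subseteq W\subseteq\B$ \emph{good} if no interval of $W$ meets $V$ in a proper interval of $\A$. Then $\B$ is good. Take a minimal good $W$, and suppose that it has a proper interval $J$. Either $V\subseteq J$ or $|J\cap V|\le1$. In the first case $J$ is good, contrary to minimality.

In the second case, form $W'$ by deleting all of $J$ except one point $j$, keeping the point of $J\cap V$ if there is one. Let $H$ be an interval of $W'$. If $j\notin H$ then $H$ is an interval of $W$, and if $j\in H$ then $H\cup J$ is. In either case the resulting interval meets $V$ in $H\cap V$. So $W'$ is good, again contrary to minimality.
\end{proof}

\section{Permutations}\label{sec-perm}

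A permutation is a set with two linear orders, by position and by value. It costs nothing to allow more, so for $d\ge2$ we define a \emph{$d$-permutation} to be a set with $d$ linear orders. Its intervals are the sets that are contiguous in every order. A corner is a point that is first or last in each order, so there are at most two corners. For a non-simple $d$-permutation $\pi$, let $m(\pi)$ be the number of minimal intervals, and put
\[
c(\pi)=\begin{cases}1&\text{if $\pi$ is concentrated,}\\ \text{the number of corners}&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm-perm}
Every non-simple $d$-permutation $\pi$ satisfies
\[
p(\pi)=\left\lceil\frac{m(\pi)+c(\pi)}{d}\right\rceil .
\]
\end{theorem}

For example, $2143$ has $m=2$ and $c=0$, and one new point extends it to $24153$. The permutation $1324$ has $m=1$ and $c=2$, so it needs two.

\begin{proof}
Let $\pi$ have ground set $V$ of size $n$. Each order has $n+1$ \emph{gaps}, including two extreme ones. A new point lies in one gap of each order, and we call these its \emph{coordinates}. A gap is \emph{inside} an interval $I$ if there are points of $I$ on both sides of it. It is \emph{far} from $I$ if a point of $V\setminus I$ lies between it and $I$. The two remaining gaps of each order \emph{border} $I$. A new point with one coordinate inside $I$ and one far from $I$ breaks $I$.

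The \emph{sites} of $\pi$ are its minimal intervals, its corners, and one extra site if $\pi$ is concentrated. In the last case $K$ denotes the largest proper interval. There are $\ell=m(\pi)+c(\pi)$ sites.

For the lower bound, consider a simple extension. Each minimal interval has a coordinate of some new point inside it, as otherwise it remains an interval. For each corner $v$, some new point lies in an extreme gap next to $v$, as otherwise $v$ remains a corner. If $\pi$ is concentrated, some coordinate of a new point is not inside $K$, as otherwise $K$ and the new points together form a proper interval. By Lemma~\ref{lem-overlap} no gap is inside two minimal intervals, so these $\ell$ coordinates are distinct. Thus $d\,p(\pi)\ge\ell$.

For the upper bound, give each site one gap in each order:
\begin{itemize}
\item to a minimal interval, a gap inside it;
\item to a corner, the extreme gap next to it;
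\item to the extra site, an extreme gap far from $K$.
\end{itemize}
Distinct sites receive distinct gaps. List the sites as $\lambda_1,\dots,\lambda_\ell$ according to their gaps in the first order. Call a site \emph{inside} or \emph{far from} $I$ if all of its gaps are.

Let $I$ be a proper interval. The minimal intervals contained in $I$ are inside $I$. The minimal intervals disjoint from $I$, the corners outside $I$ and the extra site are far from $I$, so by Lemma~\ref{lem-far} at least one site is far. Any other site is a corner in $I$ or, by Lemma~\ref{lem-overlap}, a two-point interval with one point in $I$, and so its gaps border $I$. Hence the inside sites are $\lambda_a,\dots,\lambda_b$ for some $a\le b$, and every $\lambda_i$ with $i<a-1$ or $i>b+1$ is far.

Put $k=\lceil\ell/d\rceil$. For $1\le j\le k$, add a point $x_j$ whose $r$th coordinate is the $r$th gap of $\lambda_{j+(r-1)k}$ whenever this site exists. The remaining coordinates are arbitrary for now, as is the order of new points within a gap. Then $I$ is broken if an inside site and a far site have indices congruent modulo $k$.

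\textit{Case 1:} $b-a+1\ge k$. Every residue occurs among the inside sites, so any far site will do.

\textit{Case 2:} $b-a+1<k$, and either $a+k\le\ell$ or $b>k$. Since $a+k>b+1$ and $b-k<a-1$, we may use $\lambda_a$ and $\lambda_{a+k}$, or $\lambda_b$ and $\lambda_{b-k}$.

\textit{Case 3:} $b-a+1<k$ and $\ell-k<a\le b\le k$. Here $k\ge2$ and $d(k-1)<\ell<2k$. This forces $d=2$, $\ell=2k-1$ and $a=b=k$. The second coordinate of $x_k$ is therefore still free. If $\lambda_1$ or $\lambda_\ell$ is far from every interval that falls under this case, we give $x_k$ the second gap of that site, and all these intervals are broken. This is always possible when $k\ge3$.

Otherwise $k=2$ and $\ell=3$, and there are intervals $I$ and $I'$, each with $\lambda_2$ as its only inside site, that are bordered by $\lambda_1$ and $\lambda_3$ respectively. Both of these sites border the interval $I\cup I'$. So no site is far from it, and $I\cup I'=V$. It follows that $\lambda_1$ and $\lambda_3$ occupy extreme gaps and are not minimal intervals. Thus every proper interval has $\lambda_2$ inside it and $\lambda_1$ or $\lambda_3$ far from it. In this situation we use two different points instead: one with the gaps of $\lambda_1$ and $\lambda_2$, and one with those of $\lambda_2$ and $\lambda_3$.

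In every case $k$ points break all proper intervals, and Lemma~\ref{lem-break} gives $p(\pi)\le k$.
\end{proof}

Since the sites occupy distinct gaps, $p(\pi)\le\lceil(n+1)/d\rceil$, with equality when all the orders agree and $n\ge3$. For $d=2$ this is the bound of~\cite{BRV}, and we can now say exactly when it is attained.

\begin{corollary}
For $n\ge3$, the only permutations of length $n$ that need $\lceil(n+1)/2\rceil$ new points are the two monotone ones.
\end{corollary}

\begin{proof}
A monotone permutation has $m=n-1$ and $c=2$. For any other non-simple permutation it is enough to find two gaps of the first order that belong to no site. If the simple quotient has length at least four, the gaps between consecutive blocks will do. Otherwise, by symmetry, $\pi$ is a direct sum of two or more sum-indecomposable permutations, one of which, $I$, is not a singleton. A site bordering $I$ would be a corner in $I$ or a two-point interval with one point in $I$. Either would split a one-point summand off $I$, so the two gaps bordering $I$ are unused.
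\end{proof}

\section{Posets}\label{sec-poset}

A point added to a poset can split any number of incomparable intervals at once, so counting minimal intervals is no longer enough. We must also record how they are ordered.

Let $P$ be a non-simple poset. For sets $A$ and $B$, we write $A<B$ if every member of $A$ is less than every member of $B$. Two elements are \emph{twins} if they have the same elements strictly above them and the same elements strictly below them. Each twin class is an antichain and an interval, and a minimal interval that is an antichain is a pair of twins. Let $Z$ be the set of isolated elements, which is empty or a twin class. The \emph{ordinary sites} of $P$, and their weights $w$, are:
\begin{itemize}
\item[(i)] each minimal interval that is not an antichain, with weight $1$;
\item[(ii)] each twin class $T\ne Z$ with $|T|\ge2$, with weight $\lceil\log_2|T|\rceil$;
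\item[(iii)] the set $Z$ if it is nonempty, with weight $\lceil\log_2(|Z|+1)\rceil$.
\end{itemize}
Order them by putting $S<S'$ if $S\ne S'$ and $u\le u'$ for all $u\in S$ and $u'\in S'$. Let $Q^+$ be this poset with two \emph{formal sites} adjoined, a least element $\bot$ and a greatest element $\top$, each of weight $1$. The \emph{site poset} $Q\subseteq Q^+$ consists of
\begin{itemize}
\item all the ordinary sites;
\item $\bot$, if $P$ has a least element;
\item $\top$, if $P$ has a greatest element or is concentrated.
\end{itemize}

A \emph{circuit} of length $s\ge1$ is a sequence $(C_1,\dots,C_s)$ of chains of $Q$, possibly empty, such that no member of $C_{i+1}$ is less than a member of $C_i$. Indices are taken modulo $s$. The weight $w(C)$ of a chain is the sum of the weights of its members.

\begin{theorem}\label{thm-poset}
Every non-simple poset $P$ satisfies
\[
p(P)=\max\left\lceil\frac{w(C_1)+\dots+w(C_s)}{s}\right\rceil ,
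\]
where the maximum is over all circuits $(C_1,\dots,C_s)$ of its site poset.
\end{theorem}

The circuit $(\{S\})$ gives the logarithmic bound for antichains, and the circuit $(C,\emptyset)$ gives the linear bound for chains. We first describe how sites meet each other and the intervals of $P$. We then prove the lower bound, and finally construct an extension that meets it.

\begin{lemma}\label{lem-sites}
Two distinct ordinary sites are disjoint unless they have the form $\{u,v\}$ and $\{v,v'\}$ with $u<v<v'$. Consequently, if two ordinary sites are incomparable in $Q$, then they are disjoint and no element of one is comparable with an element of the other.
\end{lemma}

\begin{proof}
Distinct twin classes are disjoint, so suppose that a site $M$ of type (i) meets another site $S$. If $M$ contained an isolated element $z$, then $M\setminus\{z\}$ would be an interval and $M$ a two-element antichain. So $S\ne Z$, and $S$ is a proper interval not containing $M$. By Lemma~\ref{lem-overlap}, $M$ is a two-element chain, say $M=\{v,v'\}$ with $v\in S$ and, up to duality, $v<v'$. Every element of $S$ is less than $v'$, so every element of $S\setminus\{v\}$ is less than $v$. Hence $S$ has type (i), and by symmetry it has two elements.
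\end{proof}

An \emph{upper summand} of $P$ is a set $N$ with $\emptyset\ne N\ne P$ and $P\setminus N<N$. Its complement is a \emph{lower summand}. The upper summands are nested. Let $N_0$ be the smallest one, or the empty set if there is none. A concentrated poset has no upper summand: since it has no corner, the summand and its complement would both be proper intervals.

Call an interval $I$ \emph{regular} if it is proper, is a union of twin classes, and is disjoint from $Z$. With respect to such an $I$, a site of $Q^+$ is
\begin{itemize}
\item \emph{inside} if it is ordinary and contained in $I$;
\item \emph{far} if it is ordinary and disjoint from $I$, or it is $\top$ and $I$ is not an upper summand, or it is $\bot$ and $I$ is not a lower summand;
\item \emph{marginal} otherwise.
\end{itemize}

\begin{lemma}\label{lem-regular}
Let $I$ be a regular interval, and let $X$ be its set of inside sites.
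\begin{enumerate}
\item[\textup{(a)}] $X$ is nonempty, and $Q$ contains a far site.
\item[\textup{(b)}] Every marginal site has weight $1$ and lies above or below all of $X$, and there is at most one on each side. If $I$ is disconnected, all marginal sites are formal.
\item[\textup{(c)}] $X$ is an interval of $Q^+$, and so is $X\cup\{S\}$ for each marginal site $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every minimal interval lies in an ordinary site. As $I$ is a union of twin classes, this site is inside if the minimal interval is contained in $I$, and far if it is disjoint from $I$. So $X\ne\emptyset$, and the first alternative of Lemma~\ref{lem-far} gives a far site. A corner outside $I$ is an isolated, least or greatest element, and then $Z$, $\bot$ or $\top$ respectively is a far site in $Q$. If $P$ is concentrated, then $\top\in Q$ is far.

(b) An ordinary marginal site has type (i), so it is a chain $\{u,v\}$ with $u\in I$ and $v\notin I$. Suppose that $u<v$; the other case is dual. Then $v$ is above all of $I$, so $u$ is the greatest element of $I$. Thus $I$ is connected and the site lies above $X$. By Lemma~\ref{lem-sites} there is at most one such site. If there is one, then $I$ is not an upper summand, so $\top$ is far.

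(c) The first assertion follows from (b), since a far site is related in the same way to all of $X$. For the second, suppose by duality that $S$ is above $X$. The other marginal site, if any, is below both $X$ and $S$, and a formal far site splits nothing. Let $F$ be an ordinary far site. If $S=\top$, then $I$ is an upper summand and $F$ is below both $X$ and $S$. Otherwise $S=\{u,v\}$ as in (b). If $F$ is disjoint from $S$, it is related to both $X$ and $S$ as it is to $u$. If not, then $F=\{v,v'\}$ with $v<v'$, and $F$ is above both.
\end{proof}

\begin{lemma}\label{lem-lower}
Every circuit satisfies $w(C_1)+\dots+w(C_s)\le s\,p(P)$.
\end{lemma}

\begin{proof}
Take a simple extension with $p(P)$ new points. To each new point $x$ we attach antichains $A_x<B_x$ of $Q$, possibly empty, so that every site $S\in Q$ lies in $A_x\cup B_x$ for at least $w(S)$ points $x$.

Let $D_x$ and $U_x$ be the sets of elements of $P$ below and above $x$. Among the sites of types (i) and (ii), let $A_x$ consist of those that meet $D_x$ without being contained in it. Let $B_x$ consist of those not in $A_x$ that meet $U_x$ without being contained in it. Since $D_x$ is a down-set and $U_x$ is an up-set, these are antichains. If $S\in A_x$ and $S'\in B_x$, then an element of $S$ is less than an element of $S'$, so $S<S'$ by Lemma~\ref{lem-sites}.

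Each site of type (i) is split by some new point. Any two elements of a site $T$ of type (ii) are separated by some new point. A new point cannot be above one element of $T$ and below another, so it divides $T$ into at most two parts. Hence at least $w(T)$ new points split $T$.

It remains to place $Z$, $\bot$ and $\top$.
\begin{itemize}
\item Suppose that $Z\ne\emptyset$, so that $Q$ has no formal sites. If $D_x$ meets $Z$, then $U_x=\emptyset$, and we add $Z$ to $A_x$. If $U_x$ meets $Z$, we add $Z$ to $B_x$. The elements of $Z$ must be comparable with distinct nonempty sets of new points, so $Z$ is added at least $w(Z)$ times.
\item If $P$ has a least element, then some $x$ has $D_x=\emptyset$, since the extension has no least element. We put $A_x=\{\bot\}$. A greatest element is treated dually.
\item Suppose that $P$ is concentrated, with largest proper interval $K$. If every new point lay between two elements of $K$, then $K$ and the new points would form a proper interval. So some $x$ has $A_x=\emptyset$ or $B_x=\emptyset$, and we replace $(A_x,B_x)$ by $(A_x\cup B_x,\{\top\})$.
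\end{itemize}

An antichain meets a chain at most once, and $A_x<B_x$. The definition of a circuit therefore gives $|A_x\cap C_{i+1}|+|B_x\cap C_i|\le1$. Summing over $i$ and $x$ proves the lemma.
\end{proof}

For the upper bound we need a substitute for the list of sites used in Section~\ref{sec-perm}. Let $k$ be a positive integer. A \emph{$k$-schedule} is a function $f\colon Q\to\mathbb{Z}$ such that, with $g=f+w$, the following hold for all $S,S'\in Q$, not necessarily distinct:
\begin{itemize}
\item[(S1)] $0\le f(S)$ and $g(S)\le 2k$;
\item[(S2)] if $S<S'$, then $g(S)\le f(S')$;
\item[(S3)] if $S\not<S'$, then $g(S')\le f(S)+k$.
\end{itemize}
The site $S$ \emph{occupies} the levels $f(S)+1,\dots,g(S)$, and $L_j$ denotes the set of sites occupying level $j$. By (S2) each $L_j$ is an antichain. By (S3), $L_j<L_{j+k}$ and $w(S)\le k$.

\begin{lemma}\label{lem-schedule}
If every circuit satisfies $w(C_1)+\dots+w(C_s)\le sk$, then there is a $k$-schedule.
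\end{lemma}

\begin{proof}
A \emph{path to $S$} is a sequence $(C_1,\dots,C_s)$ of nonempty chains such that $S=\max C_s$ and, for $1\le i<s$, no member of $C_{i+1}$ is less than a member of $C_i$. Its \emph{value} is $\sum_i w(C_i)-(s-1)k$. Appending an empty chain gives a circuit of length $s+1$, so the value is at most $2k$. Let $g(S)$ be the largest value of a path to $S$, and put $f=g-w$. The path $(\{S\})$ shows that $f(S)\ge0$, so (S1) holds.

If $S<S'$, adding $S'$ to the last chain of a path to $S$ gives a path to $S'$. Hence $g(S')\ge g(S)+w(S')$, which is (S2). If $S\not<S'$, appending the chain $\{S\}$ to a path to $S'$ gives a path to $S$. Hence $g(S)\ge g(S')+w(S)-k$, which is (S3).
\end{proof}

\begin{lemma}\label{lem-compact}
In a $k$-schedule that minimises $\sum_S f(S)$, every nonempty interval of $Q$ occupies a set of consecutive levels, and level $1$ is occupied.
\end{lemma}

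\begin{proof}
If level $1$ is empty, we can decrease $f$ by $1$ everywhere. Now suppose that an interval $X$ occupies levels on both sides of level $i$, but not $i$ itself. Let $X^+$ be the set of its sites that lie above level $i$, and fix $S_0\in X\setminus X^+$. Thus $f\ge i$ on $X^+$ and $g<i$ on $X\setminus X^+$. We claim that decreasing $f$ by $1$ on $X^+$ gives a $k$-schedule, contrary to minimality. Clearly (S1) still holds.

Condition (S2) is at risk only if $S'\in X^+$ and $S\notin X^+$. Then $S\in X$ or $S<S_0$, so $g(S)<i\le f(S')$. Condition (S3) is at risk only if $S\in X^+$ and $S'\notin X^+$. If $S'\in X$, then $g(S')<i\le f(S)$. If $S'\notin X$, then $S_0\not<S'$, so $g(S')\le f(S_0)+k<f(S)+k$. In each case the original inequality was strict, so it survives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-poset}]
Let $k$ be the least integer for which a $k$-schedule exists. By Lemmas~\ref{lem-lower} and~\ref{lem-schedule}, it suffices to show that $p(P)\le k$.

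Suppose first that $P$ is an antichain of size $n$, so that $k\ge w(Z)=\lceil\log_2(n+1)\rceil$. There is a simple bipartite graph with parts of sizes $n$ and $\lceil\log_2(n+1)\rceil$; see~\cite{BI}, and compare~\cite[Section~5]{BRV}. Directing its edges from one part to the other gives the required poset. So we assume that $P$ is not an antichain.

We also assume that if $P$ has a greatest element then it has a least element. This loses nothing. A poset with a greatest element is not concentrated, so dualising it dualises $Q$ and reverses the circuits, and neither side of the formula changes.

Fix a $k$-schedule as in Lemma~\ref{lem-compact}, occupying the levels $1,\dots,\ell$. For $1\le j\le k$ we form at most one \emph{pair} $(A,B)$:
\begin{itemize}
\item If $j+k\le\ell$, take $(L_j,L_{j+k})$, unless this is $(\{\bot\},\{\top\})$.
\item If $j+k>\ell$ and $L_j$ contains an ordinary site, take $(\{\bot\},L_j)$ when some member of $L_j$ is contained in $N_0$, and $(L_j,\{\top\})$ otherwise.
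\end{itemize}
There is one \emph{exceptional case}. If $P$ has a least and a greatest element and $\ell=3$, then $k\ge2$, and we use the two pairs $(\{\bot\},L_2)$ and $(L_2,\{\top\})$ instead.

We now have at most $k$ pairs, each consisting of nonempty antichains $A<B$ of $Q^+$. We say that a pair \emph{contains} the members of $A\cup B$. Every ordinary site $S$ is contained in at least $w(S)$ pairs. Finally, enlarge each pair until no site can be added to $A$ or to $B$ while keeping them antichains with $A<B$. A side that consists of a formal site does not change.

\begin{claim}\label{claim-cross}
For each regular interval $I$, some pair contains both an inside site and a far site.
\end{claim}

\begin{proof}
It is enough to check this before enlargement. In the exceptional case it holds because $L_2$ contains every ordinary site and $I$ is not both an upper and a lower summand. So suppose that we are not in that case. By Lemmas~\ref{lem-regular} and~\ref{lem-compact}, the inside sites occupy exactly the levels $a,\dots,b$ for some $a\le b$, and a marginal site in $Q$ occupies only level $a-1$ or $b+1$.

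\textit{Case 1:} $b-a+1\ge k$. Some far site belongs to $Q$, and any level that it occupies is congruent modulo $k$ to one of $a,\dots,b$.

\textit{Case 2:} $b-a+1<k$, and either $a+k\le\ell$ or $b>k$. Then $L_{a+k}$ or $L_{b-k}$ is a nonempty set of far sites, paired with $L_a$ or $L_b$ respectively.

\textit{Case 3:} $\ell-k<a\le b\le k$. Then $L_b$ is paired with a formal site. Suppose that it is paired with $\bot$. The antichain $L_b$ then contains a site within $N_0$ and a site within $I$, so $I$ is not a lower summand and $\bot$ is far. If $L_b$ is paired with $\top$, we are done unless $I$ is an upper summand. We show that this is impossible.

If $P$ has no greatest element, then $N_0\subseteq I$ is regular, and its inside sites lie above all other sites of $Q$. So $b=\ell$ and $L_b$ is paired with $\bot$, a contradiction. Hence $P$ has both a greatest and a least element, so $L_1=\{\bot\}$ and $L_\ell=\{\top\}$. As $\top$ is marginal, $\ell=b+1\le k+1$. As the case is not exceptional, $\ell\ge4$. But now $f$ is an $(\ell-2)$-schedule. Indeed $\ell\le2(\ell-2)$, the ordinary sites occupy only $\ell-2$ consecutive levels, and (S3) is immediate when a formal site is involved. This contradicts the choice of $k$.
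\end{proof}

\begin{claim}\label{claim-disconnected}
If a regular interval $I$ is disconnected, then no pair contains both an inside site and a marginal site.
\end{claim}

\begin{proof}
Suppose that $(A,B)$ does. By Lemma~\ref{lem-regular}(b) the marginal site is formal.

If $B=\{\top\}$ and $I$ is an upper summand, then $I=N_0$ because $I$ is disconnected. So $P$ has no greatest element, and $\top\notin Q$. The pair therefore arose from some $(L_j,\{\top\})$ with no member of $L_j$ contained in $N_0$. But every ordinary site that is not inside $I$ lies below the inside sites, so the antichain $A\supseteq L_j$ consists of inside sites, a contradiction.

If $A=\{\bot\}$ and $I$ is a lower summand, then $P$ has no least element, and $\bot\notin Q$. So $B$ contains a site within $N_0$. This lies above every site inside $I$, and $B$ is an antichain, again a contradiction.
\end{proof}

We now turn each pair $(A,B)$ into a new point $x$, and we use the same letter for both. For each ordinary site $S$ in the pair, choose a nonempty set $S^x\subseteq S$ as follows.
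\begin{itemize}
\item For type (i), $S^x$ is a single element, minimal in $S$ if $S\in A$ and maximal in $S$ if $S\in B$.
\item For type (ii), the sets $S^x$ are proper subsets of $S$, and for any two elements of $S$ some $S^x$ contains exactly one of them.
\item For $S=Z$, the sets $Z^x$ separate the elements in the same way, and their union is $Z$.
\end{itemize}
The last two choices are possible because $S$ lies in at least $w(S)$ pairs: assign distinct binary words of length $w(S)$ to its elements, avoiding the zero word when $S=Z$. For any further pairs, take $S^x$ to be a singleton.

If the pair has no formal site, let $D_x$ be the down-set generated by the sets $S^x$ with $S\in A$, and let $U_x$ be the up-set generated by the sets $S^x$ with $S\in B$. If $B=\{\top\}$, let $U_x=\emptyset$, and let $D_x$ be the complement of the up-set generated by the sets $S\setminus S^x$ with $S\in A$. If $A=\{\bot\}$, make the dual definition. By Lemma~\ref{lem-sites} we have $D_x<U_x$, together with $D_x\cap S=S^x$ for ordinary $S\in A$ and $U_x\cap S=S^x$ for ordinary $S\in B$. In particular, $x$ splits every site of type (i) or (ii) in its pair.

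Place $x$ above exactly the elements $D_x$ of $P$ and below exactly the elements $U_x$. For new points $x$ and $y$, put $x<y$ if and only if $U_x\cap D_y\ne\emptyset$. Since each $D_x$ is a down-set, each $U_x$ is an up-set and $D_x<U_x$, this defines a poset extending $P$.

\begin{claim}\label{claim-escape}
If $I$ is regular and the pair $x$ contains an inside site and a far site, then $x$ breaks $I$.
\end{claim}

\begin{proof}
The point $x$ splits the inside site, so it splits $I$. We need an element of $P\setminus I$ that distinguishes $x$ from $I$. Suppose that the pair contains an ordinary far site $F$. If $F\ne Z$, then $x$ splits $F$ while the elements of $I$ do not. If $F=Z$, then $x$ is comparable with an element of $F$ while the elements of $I$ are not. Either way, $F$ contains the required element.

Otherwise, up to duality, $B=\{\top\}$ and $I$ is not an upper summand. The antichain $A$ contains an inside site and no far site, so by Lemma~\ref{lem-regular}(b) it consists of inside sites. Choose $v\notin I$ that is not below $I$. If $v$ is above $I$, it distinguishes $x$ from $I$ because $U_x=\emptyset$. If $v$ is incomparable with $I$, it does so because $v\in D_x$.
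\end{proof}

By Lemma~\ref{lem-break}, it remains to show that every proper interval $I$ of $P$ is broken.

\textit{Case 1:} $I$ is regular. Apply Claims~\ref{claim-cross} and~\ref{claim-escape}.

\textit{Case 2:} $I$ meets $Z$. Then $I$ is a union of connected components of $P$, so we need a new point that splits $I$ and is comparable with an element outside $I$. Every non-singleton component is a regular interval, and there is at least one. Let $x$ be any pair containing $Z$. One of its sides is formal, so by maximality the other contains a site from each non-singleton component. Thus $x$ splits every such component.

If $I\subseteq Z$, choose $x$ so that $Z^x$ separates two elements of $I$. Otherwise $I$ contains a non-singleton component, and every such $x$ splits $I$. Since the sets $Z^x$ cover $Z$, one of these points is comparable with an element outside $I$.

\textit{Case 3:} $I$ is disjoint from $Z$, and meets a twin class $T$ without containing it. An element of $T\setminus I$ is incomparable with all of $I$, so $T$ is incomparable with the interval $I_0=I\setminus T$. Hence $\bar I=I\cup T$ is a disconnected interval, and it is proper because $T\ne Z$.

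An element that is isolated in $\bar I$ belongs to $T$. So each $u\in I_0$ is comparable with another element of $I_0$. A twin of $u$ is comparable with that element but not with $u$, so it also lies in $I_0$. Thus $\bar I$ is regular, and $I_0$ is either empty or regular.

Some pair $x$ containing $T$ splits $I$. If $I_0=\emptyset$, this follows from the choice of the sets $T^x$. If $I_0\ne\emptyset$, every pair containing $T$ also contains a site inside $I_0$. For otherwise, by Lemma~\ref{lem-regular}(c) applied to $\bar I$, such a site could be added on the same side as $T$, contrary to maximality.

The sites on the other side of this pair are comparable with $T$, so they are not inside $\bar I$. By Claim~\ref{claim-disconnected} they are far from $\bar I$. By Claim~\ref{claim-escape}, some element outside $\bar I$ distinguishes $x$ from $\bar I$, and hence from $I$. So $x$ breaks $I$.
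\end{proof}

Keeping only the heaviest chain gives a simpler estimate.

\begin{corollary}
Let $P$ be a non-simple poset, and let $h$ be the largest weight of a chain in its site poset. Then $\lceil h/2\rceil\le p(P)\le h$. In particular, if $P$ has $n$ elements and its longest chain has $H$ elements, then $p(P)\le H\lceil\log_2(n+1)\rceil+2$.
\end{corollary}

\begin{proof}
The first statement is immediate from Theorem~\ref{thm-poset}. For the second, choosing a minimal element from each site in a chain of ordinary sites gives a chain of $P$ of the same size.
\end{proof}

Both ends of the first estimate are attained. A chain on $n\ge3$ elements has $h=n+1$ and $p=\lceil h/2\rceil$. A disjoint union of two chains, each on $r\ge2$ elements, has $h=r-1$ and $p=h$.

\section{Concluding Remarks}\label{sec-conclusion}

\paragraph{Algorithms.} The sites of a permutation or poset can be read from its substitution decomposition. Conditions (S1)--(S3) form a system of difference constraints, so a shortest-path computation decides whether a $k$-schedule exists and finds the one minimising $\sum_S f(S)$. The remaining steps are explicit. Since our constructions use at most $p$ points, Lemma~\ref{lem-break} cannot discard any of them, and the extensions constructed are themselves simple. Smallest simple extensions can therefore be found in polynomial time.

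\paragraph{Long circuits are necessary.} The length of the circuits in Theorem~\ref{thm-poset} cannot be bounded. Let $t\ge2$ and $W=t(t-1)$. Order $\{1,\dots,2t-1\}$ by putting $i\prec j$ when $j-i\ge t$, and replace each element by an antichain of size $2^W-1$. The site poset is the original order with all weights equal to $W$. Its chains have at most two members. In a circuit they cannot all have two, since their least members would then increase all the way round. So a circuit of length $s$ has weight at most $(2s-1)W$. The circuit
\[
(\{1,t+1\},\ \{2,t+2\},\ \dots,\ \{t-1,2t-1\},\ \{t\})
\]
attains this with $s=t$. It gives the value $2W-(t-1)$, whereas every shorter circuit gives at most $2W-t$.

\paragraph{Random permutations.} The average number of new points needed by a permutation is raised in~\cite{BRV}, and Theorem~\ref{thm-perm} determines its limit. For a uniformly random permutation $\pi$ of length $n\ge4$, let $b$ be the number of intervals of size two, and let $t$ be the number of larger proper intervals. Then $\mathbb{E}b=2(n-1)/n$, and $b$ converges in distribution to a Poisson variable $Y$ of mean $2$ (Kaplansky~\cite{Kap}; see also~\cite{CLP}). Moreover,
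\[
\mathbb{E}t=\sum_{j=3}^{n-1}(n-j+1)^2\binom nj^{-1}=O(1/n).
\]
If $t=0$, then $\pi$ has no corners and is concentrated exactly when $b=1$, so $p(\pi)=\lceil b/2\rceil$. In general $b\le m(\pi)\le b+t$ and $c(\pi)\le2$, so $0\le p(\pi)-\lceil b/2\rceil\le2t$. Hence $p(\pi)$ converges in distribution to $\lceil Y/2\rceil$, and
\[
\mathbb{E}\,p(\pi)\longrightarrow 1+\tfrac12\Pr(Y\text{ is odd})=\frac{5-e^{-4}}{4}\approx1.245 .
\]

\paragraph{Infinite structures.} The results of~\cite{EHM} and~\cite{BIW} hold in every cardinality. Our arguments rely on minimal intervals, which an infinite poset need not have, and we leave the infinite case open.

\begin{thebibliography}{99}

\bibitem{BI} A.~Boussa\"{\i}ri and P.~Ille, Determination of the prime bound of a graph, \emph{Contrib. Discrete Math.} 9 (2014), 46--62.

\bibitem{BIW} A.~Boussa\"{\i}ri, P.~Ille and R.~E.~Woodrow, Primitive bound of a 2-structure, arXiv:1401.6916.

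\bibitem{Survey} R.~Brignall, A survey of simple permutations, in \emph{Permutation Patterns}, London Math. Soc. Lecture Note Ser. 376, Cambridge University Press, 2010, 41--65.

\bibitem{BRV} R.~Brignall, N.~Ru\v{s}kuc and V.~Vatter, Simple extensions of combinatorial structures, \emph{Mathematika} 57 (2011), 193--214.

\bibitem{CLP} S.~Corteel, G.~Louchard and R.~Pemantle, Common intervals in permutations, \emph{Discrete Math. Theor. Comput. Sci.} 8 (2006), 189--214.

\bibitem{EHR} A.~Ehrenfeucht, T.~Harju and G.~Rozenberg, \emph{The Theory of 2-Structures}, World Scientific, 1999.

\bibitem{EFHM} P.~Erd\H{o}s, E.~Fried, A.~Hajnal and E.~C.~Milner, Some remarks on simple tournaments, \emph{Algebra Universalis} 2 (1972), 238--245.

\bibitem{EHM} P.~Erd\H{o}s, A.~Hajnal and E.~C.~Milner, Simple one-point extensions of tournaments, \emph{Mathematika} 19 (1972), 57--62.

\bibitem{ET} K.~P.~Eswaran and R.~E.~Tarjan, Augmentation problems, \emph{SIAM J. Comput.} 5 (1976), 653--665.

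\bibitem{GT} J.~G.~Gimbel and A.~N.~Trenk, On the weakness of an ordered set, \emph{SIAM J. Discrete Math.} 11 (1998), 655--663.

\bibitem{Kap} I.~Kaplansky, The asymptotic distribution of runs of consecutive elements, \emph{Ann. Math. Statist.} 16 (1945), 200--203.

\bibitem{Moon} J.~W.~Moon, Embedding tournaments in simple tournaments, \emph{Discrete Math.} 2 (1972), 389--395.

\bibitem{NGM} D.~Naor, D.~Gusfield and C.~Martel, A fast algorithm for optimally increasing the edge connectivity, \emph{SIAM J. Comput.} 26 (1997), 1139--1165.

\bibitem{Trenk} A.~N.~Trenk, On $k$-weak orders: recognition and a tolerance result, \emph{Discrete Math.} 181 (1998), 223--237.

\end{thebibliography}

\end{document}
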